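\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry,enumerate,cite,setspace}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\jump}{{\rm jump}}

\begin{document}

\onehalfspace

\title{\Large Uniquely restricted matchings and the jump number\\ of permutation graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A matching is uniquely restricted if it is the only perfect matching of the subgraph induced by the vertices it covers. In a bipartite graph, finding a largest such matching amounts to computing the jump number of the associated order. For permutation graphs the two problems differ, and we determine the complexity of both.

Answering a question of Golumbic, Hirst, and Lewenstein from 2001, we show that a uniquely restricted matching of maximum weight in a permutation graph can be found in polynomial time. More generally, time $n^{O(d)}$ suffices for the incomparability graph of an order of interval dimension $d$, and a linear exponent is necessary under the Exponential Time Hypothesis. Answering a question that goes back to the 1980s, we show that computing the jump number of a two-dimensional order is NP-hard.
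\end{abstract}

\section{Introduction}\label{sec1}

All graphs are finite and simple, and an {\it order} is a finite partially ordered set. We write $[k]$ for $\{1,\ldots,k\}$.

Let $G$ be a graph. For $X\subseteq V(G)$, the set $N[X]$ consists of $X$ and all vertices with a neighbor in $X$. We identify a component of a graph with its vertex set. Two sets of vertices are {\it anticomplete} if they are disjoint and no edge joins them. The set of vertices covered by a matching $M$ is denoted by $V(M)$. The matching $M$ is {\it uniquely restricted} if it is the only perfect matching of $G[V(M)]$ or, equivalently, if $G$ has no $M$-alternating cycle \cite{ghl}. Subsets of uniquely restricted matchings are therefore uniquely restricted, and so are unions of uniquely restricted matchings whose vertex sets are pairwise anticomplete. Let $\nu_{ur}(G)$ be the largest size of a uniquely restricted matching in $G$.

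An order $P$ has {\it interval dimension} at most $d$ if one can assign closed real intervals $I_1(x),\ldots,I_d(x)$ to each element $x$ so that $x<y$ holds exactly if $I_t(x)$ lies entirely to the left of $I_t(y)$ for all $t\in [d]$. It has {\it dimension} at most $d$ if the intervals can be taken to be single points. The {\it incomparability graph} of $P$ joins every two incomparable elements, and the graphs arising in this way are the {\it cocomparability graphs}. Orders of interval dimension at most one and two yield the interval graphs and the trapezoid graphs. Orders of dimension at most two yield the {\it permutation graphs}, which are also the comparability graphs of these orders. A {\it jump} of a linear extension of $P$ is a pair of consecutive elements that are incomparable in $P$. The {\it jump number} $\jump(P)$ is the least number of jumps of a linear extension. It depends only on the comparability graph of $P$ \cite{h}.

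Golumbic, Hirst, and Lewenstein \cite{ghl} proved that computing $\nu_{ur}$ is NP-hard for bipartite graphs and for split graphs, and they asked about interval graphs and permutation graphs. Francis, Jacob, and Jana \cite{fjj} gave polynomial time algorithms for interval graphs and for bipartite permutation graphs. Penso, Rautenbach, and Souza \cite{prs} showed how to decide, for an arbitrary graph, whether $\nu_{ur}$ equals the matching number. Parameterized algorithms are given in \cite{csz}.

The bipartite case is older. If a bipartite graph $G$ with $n$ vertices is viewed as an order $P$ of height two, then $\jump(P)=n-1-\nu_{ur}(G)$, as Chaty and Chein \cite{cc} observed. Computing the jump number is NP-hard for chordal bipartite graphs \cite{mu} and for interval orders \cite{mi}. It takes polynomial time for bipartite permutation graphs \cite{ss} and, more generally, for two-directional orthogonal ray graphs \cite{st}. The question about two-dimensional orders, that is, about all permutation graphs, goes back at least to Bouchitt\'e and Habib \cite{bh}. The closest earlier result is due to Ceroi \cite{ce}, who proved that a weighted version is NP-hard.

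Thus, the bipartite permutation case extends to all permutation graphs in two ways, and to the best of our knowledge the complexity of both extensions has remained open. We settle both. In Section \ref{sec2} we compute uniquely restricted matchings of maximum weight in polynomial time for a family of graph classes that includes permutation graphs, trapezoid graphs, and circular-arc graphs. We also show that the problem is NP-hard for cocomparability graphs, and that our dependence on the interval dimension is essentially optimal. In Section \ref{sec3} we prove that the jump number of two-dimensional orders is NP-hard to compute.

\section{Maximum uniquely restricted matchings}\label{sec2}

The first subsection contains the algorithm, and the second one contains the lower bound.

\subsection{Graphs with few regions}\label{sec2.1}

A {\it region} of a graph $G$ is a component of $G-N[Z]$ for some possibly empty set $Z\subseteq V(G)$. Let $\rho(G)$ be the number of regions of $G$.

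\begin{theorem}\label{thm-alg}
Given a graph $G$ with $n$ vertices and rational edge weights, one can find a uniquely restricted matching of maximum weight with $O(\rho(G)^2n^3)$ operations.
\end{theorem}
Dynamic programming over the components left by deleting closed neighborhoods was used by Broersma, Kloks, Kratsch, and M\"uller \cite{bkkm} for independent sets. We combine it with the following classical result, which also underlies the algorithm of Gabow, Kaplan, and Tarjan \cite{gkt} for unique perfect matchings.

\begin{theorem}[Kotzig \cite{k}]\label{thm-kotzig}
If a non-empty graph has a unique perfect matching, then some edge of this matching is a bridge of the graph.
\end{theorem}

\begin{lemma}\label{lem-regions}
Let $R$ be a region of $G$.
\begin{enumerate}[(i)]
\item For every $Z'\subseteq V(G)$, each component of $G[R\setminus N[Z']]$ is a region of $G$.
\item $R=\{x\in V(G):N[x]\subseteq N[R]\}$. In particular, $R$ is determined by $N[R]$.
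\end{enumerate}
\end{lemma}
{\it Proof:} Let $R$ be a component of $G-N[Z]$. The set $R\setminus N[Z']$ is a union of components of $G-N[Z\cup Z']$, which proves (i).

Clearly, every $x\in R$ satisfies $N[x]\subseteq N[R]$. Suppose that some $x\notin R$ does so too. Then $x$ has a neighbor in $R$, so $x\in N[Z]$. Hence, some $z\in Z$ lies in $N[x]\subseteq N[R]$. This contradicts $R\cap N[Z]=\emptyset$. $\Box$

\bigskip

\noindent Let $e=uv$ be an edge of $G$. A set of vertices is {\it $e$-safe} if it is disjoint from $N[u]$ or disjoint from $N[v]$. Such a set contains neither $u$ nor $v$. A matching $M$ is {\it $e$-safe} if every component of $G[V(M)]$ is $e$-safe.

\begin{lemma}\label{lem-peel}
A non-empty matching $M$ is uniquely restricted if and only if it has an edge $e$ such that $M\setminus\{e\}$ is uniquely restricted and $e$-safe.
\end{lemma}
{\it Proof:} Let $M$ be uniquely restricted. By Theorem \ref{thm-kotzig}, some edge $e=uv$ of $M$ is a bridge of $G[V(M)]$. No component of $G[V(M\setminus\{e\})]$ contains both a neighbor of $u$ and a neighbor of $v$, so $e$ is as required.

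Conversely, let $e=uv$ be as in the statement. Let $X$ consist of $u$ and all components of $G[V(M\setminus\{e\})]$ that contain a neighbor of $u$. Then $|X|$ is odd, and $e$ is the only edge of $G[V(M)]$ that leaves $X$. Every perfect matching of $G[V(M)]$ therefore contains $e$. Since $M\setminus\{e\}$ is uniquely restricted, it equals $M$. $\Box$

\bigskip

\noindent Let $w$ be the weight function. For a region $R$ and any edge $e$ of $G$, let $f(R)$ be the maximum weight of a uniquely restricted matching in $G[R]$, and let $g_e(R)$ be the maximum weight of one that is also $e$-safe. The empty matching is allowed in both cases. For regions $C\subseteq R$, let ${\cal K}(R,C)$ be the set of components of $G[R\setminus N[C]]$. By Lemma \ref{lem-regions}(i), these are regions.

\begin{lemma}\label{lem-rec}
For every region $R$ and every edge $e$ of $G$,
\begin{eqnarray}
f(R)&=&\max\Big(\{0\}\cup\big\{w(e')+g_{e'}(R):e'\in E(G[R])\big\}\Big),\label{e1}\\
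g_e(R)&=&\max\Big(\{0\}\cup\Big\{f(C)+\sum_{R'\in{\cal K}(R,C)}g_e(R'):
C\subseteq R\mbox{ is an $e$-safe region}\Big\}\Big).\label{e2}
\end{eqnarray}
\end{lemma}
{\it Proof:} Equation (\ref{e1}) restates Lemma \ref{lem-peel}.

Let $C\subseteq R$ be an $e$-safe region. The set $C$ and the members of ${\cal K}(R,C)$ are pairwise anticomplete. Take a uniquely restricted matching in $G[C]$, and an $e$-safe uniquely restricted matching in $G[R']$ for each $R'\in{\cal K}(R,C)$. Their union is uniquely restricted and $e$-safe. This proves ``$\geq$'' in (\ref{e2}).

For ``$\leq$'', let $M$ attain $g_e(R)$, where $e=uv$. We may assume $M\neq\emptyset$. Let $K$ be a component of $G[V(M)]$. By symmetry, we may assume $K\cap N[u]=\emptyset$. For
$$Z=(V(M)\setminus K)\cup\{u\},$$
the connected set $K$ lies in a component $C$ of $G[R\setminus N[Z]]$. By Lemma \ref{lem-regions}(i), $C$ is a region, and it is $e$-safe because $u\in Z$. Moreover, $C$ is anticomplete to $V(M)\setminus K$, so every other component of $G[V(M)]$ lies in a member of ${\cal K}(R,C)$. The edges of $M$ in $C$ have total weight at most $f(C)$, and those in $R'\in{\cal K}(R,C)$ have total weight at most $g_e(R')$. $\Box$

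\bigskip

\noindent {\it Proof of Theorem \ref{thm-alg}:} Every region arises from a component of $G$ by repeatedly deleting the closed neighborhood of one vertex and passing to a component. By Lemma \ref{lem-regions}(i), all sets that arise in this way are regions. Storing the sets found so far in a trie, we can therefore list the regions in time $O(\rho(G)n^3)$. Each set ${\cal K}(R,C)$ can be computed in time $O(n^2)$.

We process the regions $R$ by increasing size. For each of them, we compute
\begin{itemize}
\item first $g_e(R)$ for the edges $e$ of $G[R]$, using (\ref{e2}),
\item then $f(R)$, using (\ref{e1}), and
\item finally $g_e(R)$ for all other edges $e$, using (\ref{e2}).
\end{itemize}
All required values are available when they are needed: the members of ${\cal K}(R,C)$ are proper subsets of $R$, and $R$ itself is not $e$-safe if $e$ is an edge of $G[R]$. Each triple $(R,C,e)$ costs $O(n)$ operations, which gives the stated bound. The optimum is the sum of $f(R)$ over the components $R$ of $G$, and tracing back the maxima yields a matching that attains it. $\Box$

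\bigskip

\noindent For a graph $H$, an {\it $H$-graph} \cite{bht} is the intersection graph of a family of vertex sets, each of which induces a connected subgraph of one and the same subdivision of $H$. Taking a triangle for $H$ gives the circular-arc graphs.

\begin{corollary}\label{cor-classes}
A uniquely restricted matching of maximum weight in a graph $G$ with $n$ vertices can be found
\begin{enumerate}[(i)]
\item with $O(n^{4d+3})$ operations if $G$ is the incomparability graph of an order of interval dimension at most $d$, and hence with $O(n^{11})$ operations if $G$ is a permutation graph or a trapezoid graph;
\item in polynomial time if $G$ is an $H$-graph for a fixed graph $H$ without isolated vertices.
\end{enumerate}
No representation of $G$ has to be given.
\end{corollary}
{\it Proof:} By Theorem \ref{thm-alg} and Lemma \ref{lem-regions}(ii), it suffices to bound the number of sets $N[R]$ for which $G[R]$ is connected.

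(i) A vertex $x\notin N[R]$ is comparable with all of $R$. If $R$ had elements both below and above $x$, then by connectivity it would have adjacent elements $a$ and $b$ with $a<x<b$, which is impossible. Thus, $V(G)\setminus N[R]$ consists of the elements below all of $R$ and the elements above all of $R$. This set depends only on the least and the greatest point of $\bigcup_{y\in R}I_t(y)$ for each $t\in[d]$. Hence, $\rho(G)\leq n^{2d}$.

(ii) The set $N[R]$ is determined by the union $U$ of the sets representing the vertices in $R$, and $U$ is connected. A connected set meets the path that replaces an edge of $H$ in at most two maximal subpaths. Every end of such a subpath of $U$ is an end of such a subpath of one of the $n$ representing sets. Hence, $\rho(G)\leq (4n+1)^{4|E(H)|}$. $\Box$

\bigskip

\noindent The case $d=1$ gives a short proof of a weighted form of the theorem on interval graphs in \cite{fjj}. We have not tried to optimize the constants in the exponents.

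\subsection{Orders of large dimension}\label{sec2.2}

The exponent in Corollary \ref{cor-classes}(i) has to grow linearly with $d$, even without weights. To prove this, we use the following result.

\begin{theorem}[Chen, Huang, Kanj, and Xia \cite{chkx}]\label{thm-eth}
If the Exponential Time Hypothesis holds, then there is no computable function $\varphi$ such that one can decide in time $\varphi(k)h^{o(k)}$ whether a graph with $h$ vertices has a clique of size $k$.
\end{theorem}

\begin{theorem}\label{thm-lower}
Computing $\nu_{ur}$ is NP-hard for cocomparability graphs. If the Exponential Time Hypothesis holds, then there is no computable function $\varphi$ such that $\nu_{ur}$ can be computed in time $\varphi(d)n^{o(d)}$ for the incomparability graphs of orders with $n$ elements and interval dimension at most $d$.
\end{theorem}
Let $F$ be a graph with vertex set $[h]$ and at least one edge, and let $k\geq 2$. Put $r=k+2$ and $s={k\choose 2}+2$. We construct a graph $G$ from the following disjoint sets.
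\begin{itemize}
\item $K_1=\{u,u'\}$, the sets $K_2,\ldots,K_{r-1}$ are copies of $[h]$, and $K_r$ has one element.
\item $L_1=\{v,v'\}$, and $L_s$ has one element. The sets $L_2,\ldots,L_{s-1}$ correspond to the pairs $i<i'$ in $\{2,\ldots,r-1\}$, and each is a copy of $\{(x,y):xy\in E(F)\}$. For the copy $b$ of $(x,y)$ in the set corresponding to $i<i'$, let $\pi_i(b)=x$ and $\pi_{i'}(b)=y$.
\item There are further vertices $p_1,\ldots,p_r$ and $q_1,\ldots,q_s$.
\end{itemize}
The sets $K=K_1\cup\cdots\cup K_r$ and $L=L_1\cup\cdots\cup L_s$ are cliques of $G$. The neighborhood of $p_i$ is $K_1\cup\cdots\cup K_i$, and the neighborhood of $q_j$ is $L_1\cup\cdots\cup L_j$. Between $K$ and $L$, there is the edge $uv$, and the copy of $x$ in $K_i$ is adjacent to $b\in L$ whenever $\pi_i(b)$ is defined and differs from $x$. There are no other edges.

\begin{lemma}\label{lem-dim}
$G$ is the incomparability graph of an order of interval dimension at most $2k+1$.
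\end{lemma}
{\it Proof:} Given functions $\alpha:K\to[0,h+1]$ and $\beta:L\to[0,h+1]$, we represent
\begin{itemize}
\item $p_i$ by the point $i-r-1$, and $a\in K_i$ by the interval $[i-r-1,\alpha(a)]$;
\item $q_j$ by the point $h+2+s-j$, and $b\in L_j$ by the interval $[\beta(b),h+2+s-j]$.
\end{itemize}
The intervals of $a\in K$ and $b\in L$ meet if $\beta(b)\leq\alpha(a)$, and otherwise the former lies to the left of the latter. For every other pair of vertices, the intervals meet exactly if the vertices are adjacent, and if they are disjoint, then their order does not depend on $\alpha$ and $\beta$.

We make $2k+1$ choices of $(\alpha,\beta)$. Values that are not specified are $\alpha=0$ and $\beta=h+1$. One choice has $\alpha(u)=\beta(v)=1$. For each $i\in\{2,\ldots,r-1\}$, one choice has $\alpha(a)=x$ for the copy $a$ of $x$ in $K_i$, and $\beta(b)=\pi_i(b)+\frac12$ whenever $\pi_i(b)$ is defined. Another one is obtained from it by replacing $x$ and $\pi_i(b)$ with $h+1-x$ and $h+1-\pi_i(b)$.

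These choices make the intervals of $a\in K$ and $b\in L$ meet exactly in the cases $ab=uv$, $x>\pi_i(b)$, and $x<\pi_i(b)$, respectively. Hence, $G$ is the incomparability graph of the order defined by the $2k+1$ assignments. $\Box$

\begin{lemma}\label{lem-side}
A uniquely restricted matching in $G[K\cup\{p_1,\ldots,p_r\}]$ has at most $r$ edges. Those with $r$ edges are exactly the matchings $\{p_ia_i:i\in[r]\}$ with $a_i\in K_i$ for all $i$. The analogous statement holds for $G[L\cup\{q_1,\ldots,q_s\}]$.
\end{lemma}
{\it Proof:} Let $M$ be uniquely restricted. At most one edge of $M$ lies in the clique $K$. Suppose that $aa'$ is such an edge. As $|K_r|=1$, we may assume $a\notin K_r$, so $a$ is adjacent to $p_{r-1}$ and $p_r$. If $M$ had an edge $pa''$ with $p\in\{p_{r-1},p_r\}$, then $paa'a''p$ would be an alternating cycle. Hence, $|M|\leq r-1$ in this case.

If no edge of $M$ lies in $K$, then $|M|\leq r$, and equality means $M=\{p_ia_i:i\in[r]\}$ for some $a_i\in K_1\cup\cdots\cup K_i$. Suppose that $i$ is the least index with $a_i\notin K_i$. Then $a_i\in K_{i'}$ for some $i'<i$, and $p_ia_ip_{i'}a_{i'}p_i$ is an alternating cycle, which is a contradiction.

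Conversely, let $a_i\in K_i$ for all $i$. Among the chosen vertices, $p_i$ is adjacent only to $a_1,\ldots,a_i$. By induction on $i$, every perfect matching of the induced subgraph contains $p_ia_i$. $\Box$

\bigskip

\noindent {\it Proof of Theorem \ref{thm-lower}:} The graph $G$ has $O(k^2h^2)$ vertices. By Lemma \ref{lem-dim}, Theorem \ref{thm-eth}, and the NP-hardness of the clique problem, it suffices to show that $\nu_{ur}(G)\geq r+s+1$ if and only if $F$ has a clique of size $k$.

Given such a clique, let $a_2,\ldots,a_{r-1}$ be copies of its vertices, with $a_i\in K_i$. Let $b_j\in L_j$ for $2\leq j\leq s-1$ be the copies of the corresponding ordered pairs. Let $a_1=u'$ and $b_1=v'$, and let $a_r$ and $b_s$ be the elements of $K_r$ and $L_s$. Put
$$M_0=\{p_ia_i:i\in[r]\}\cup\{q_jb_j:j\in[s]\}.$$
The two halves of $M_0$ have anticomplete vertex sets, the first of which is disjoint from $N[v]$ and the second from $N[u]$. By Lemmas \ref{lem-side} and \ref{lem-peel}, $M_0\cup\{uv\}$ is uniquely restricted.

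Conversely, let $M$ be uniquely restricted with $|M|\geq r+s+1$. Since $K$ and $L$ are cliques, at most one edge of $M$ joins them. By Lemma \ref{lem-side}, $M$ consists of edges $p_ia_i$ with $a_i\in K_i$ for all $i\in[r]$, edges $q_jb_j$ with $b_j\in L_j$ for all $j\in[s]$, and one edge $ab$ with $a\in K_{i_0}$ and $b\in L_{j_0}$ for some $i_0$ and $j_0$. We have
\begin{equation}\label{e3}
ab_{j_0}\notin E(G),\qquad\mbox{and}\qquad a_ib_j\notin E(G)\ \mbox{ for all $i\geq i_0$ and $j\geq j_0$},
\end{equation}
because otherwise $ab_{j_0}q_{j_0}ba$ or $ap_ia_ib_jq_jba$ would be an alternating cycle.

Suppose that $ab\neq uv$. Then $\pi_{i_0}$ is defined on $L_{j_0}$, so $b_{j_0}$ is adjacent to all but one of the vertices in $K_{i_0}$. In particular, it is adjacent to $a$ or to $a_{i_0}$, contrary to (\ref{e3}). Hence, $ab=uv$ and $i_0=j_0=1$. Now (\ref{e3}) says that $a_i$ is the copy of $\pi_i(b_j)$ whenever the latter is defined. Therefore, $a_2,\ldots,a_{r-1}$ are copies of $k$ pairwise adjacent vertices of $F$. $\Box$

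\section{The jump number of two-dimensional orders}\label{sec3}

The goal of this section is the following theorem.

\begin{theorem}\label{thm-jump}
Deciding whether $\jump(P)\leq\ell$, for a given order $P$ of dimension at most two and a given integer $\ell$, is NP-complete.
\end{theorem}
Every finite set $P\subseteq\mathbb{Z}^2$, ordered coordinatewise, has dimension at most two, because its order is the intersection of the two lexicographic orders. We only use orders of this form. The first and second coordinates of a point $z$ are denoted by $z_1$ and $z_2$, and $z_2$ is the {\it height} of $z$.

A {\it chain sequence} of $P$ is a sequence $(T_1,\ldots,T_\lambda)$ of non-empty chains that partition $P$, such that $x\in T_i$, $y\in T_{i'}$, and $x\leq y$ imply $i\leq i'$. Listing the chains one after the other gives a linear extension with at most $\lambda-1$ jumps. Conversely, cutting a linear extension at its jumps gives a chain sequence. Hence, $\jump(P)+1$ is the least length of a chain sequence. The chains of a chain sequence have the following two properties.
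\begin{enumerate}[(C1)]
\item If $x\leq z\leq y$ in $P$, and $x$ and $y$ lie in the chain $T$, then so does $z$.
\item No two distinct chains $T$ and $T'$ satisfy both $\min T\leq\max T'$ and $\min T'\leq\max T$.
\end{enumerate}
The {\it box} of a chain $T$ is the closed rectangle $\{z\in\mathbb{R}^2:\min T\leq z\leq\max T\}$. The description of the jump number by disjoint rectangles is due to Ceroi \cite{ce}, whose reduction also starts from independent sets in planar graphs. The next lemma is a form of an ordering property of rectangles observed by Guibas and Yao \cite{gy}, and we include its short proof.

\begin{lemma}\label{lem-box}
If $P\subseteq\mathbb{Z}^2$ is partitioned into chains with pairwise disjoint boxes, then these chains can be arranged into a chain sequence.
\end{lemma}
{\it Proof:} For distinct chains, write $T\to T'$ if $\min T\leq\max T'$. It suffices to show that this digraph is acyclic. Suppose otherwise, and consider a shortest cycle. Its length is at least three, since $T\to T'\to T$ would place the coordinatewise maximum of $\min T$ and $\min T'$ in both boxes.

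Choose $T$ on the cycle with $(\min T)_1$ largest, and let $T^-\to T\to T^+$ be part of the cycle. Since $(\min T^+)_1\leq(\min T)_1\leq(\max T^+)_1$, the horizontal projections of the boxes of $T$ and $T^+$ meet. Their vertical projections are thus disjoint, and $T\to T^+$ gives $(\max T)_2<(\min T^+)_2$. Now
$$(\min T^-)_1\leq(\min T)_1\leq(\max T^+)_1
\qquad\mbox{and}\qquad
(\min T^-)_2\leq(\max T)_2<(\max T^+)_2.$$
Hence, $T^-\to T^+$, which yields a shorter cycle. $\Box$

\bigskip

\noindent We reduce from the vertex cover problem for planar graphs, which is NP-complete \cite{gjs}, and we lay out the graph by means of the following result.

\begin{theorem}[Rosenstiehl and Tarjan \cite{rt}, Tamassia and Tollis \cite{tt}]\label{thm-vis}
For a planar graph, one can construct in polynomial time pairwise disjoint vertical segments, one for each vertex, and for each edge a horizontal segment that joins the segments of its two ends and meets no other vertex segment.
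\end{theorem}
Let $F$ be a planar graph with $n$ vertices, $m\geq1$ edges, and no isolated vertex, and let $\tau$ be the least size of a vertex cover of $F$. Given segments as in Theorem \ref{thm-vis}, number the vertices $v_1,\ldots,v_n$ from left to right and the edges $e_1,\ldots,e_m$ from bottom to top, breaking ties arbitrarily. Then the following holds.
\begin{enumerate}[(V)]
\item If $e_j=v_iv_{i'}$ and $i<l<i'$, then the edges incident with $v_l$ either all have index less than $j$ or all have index greater than $j$.
\end{enumerate}
Indeed, otherwise the segment of $v_l$ would meet the segment of $e_j$.

Put
$$c=8n^2m+1\qquad\mbox{and}\qquad\Omega=c+2+6cm.$$
For $i\in[n]$, let
$$X_i=\{i\Omega,\ldots,i\Omega+c+1\}\qquad\mbox{and}\qquad
X_i'=\{i\Omega+c+2,\ldots,(i+1)\Omega-1\}.$$
The points with first coordinate in $X_i$ form the {\it vertex strip} of $v_i$, and those with first coordinate in $X_i'$ form a {\it link strip}. So there are $2n$ {\it strips}. For $j\in[m]$, let $h_j=6c(j-1)$, and let {\it band $j$} consist of the points with height in $\{h_j,\ldots,h_j+6c-1\}$.

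For every edge $e_j=v_iv_{i'}$ with $i<i'$, and every $t\in\{0,\ldots,2c-1\}$, we define two rows and one point:
\begin{eqnarray*}
A_{j,t}&=&X_i\times\{h_j+3t\},\\
C_{j,t}&=&X_{i'}\times\{h_j+3t+1\},\\
b_{j,t}&=&\big((i+1)\Omega-1-y,\ y\big),\quad\mbox{ where }y=h_j+3t+2.
\end{eqnarray*}
Let $P$ consist of all these rows and points. It can be constructed in polynomial time.

The point $b_{j,t}$ lies in the link strip directly to the right of the vertex strip of $v_i$. The points of $P$ in one link strip lie on a line of slope $-1$, so they form an antichain. The points of $P$ in the vertex strip of $v_i$ form a full grid $X_i\times Y_i$ for some set $Y_i$ of heights. This grid has $c+2$ {\it columns}, and all but the first and the last are called {\it inner}.

The idea of the construction is as follows. The grid of a vertex can be covered by its columns, at a cost of about $c$ chains. Alternatively, its rows can be attached to the points $b_{j,t}$, which need separate chains anyway. The heights are interleaved so that $b_{j,t}$ can absorb a row from the left or a row from the right, but not both. Chains that cut across this structure are so few that they need not be analyzed.

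\begin{lemma}\label{lem-upper}
$\jump(P)+1\leq(c+2)\tau+(2c+1)m$.
\end{lemma}
{\it Proof:} Let $S$ be a vertex cover of size $\tau$. For every vertex in $S$, we take the $c+2$ columns of its grid as chains. For every edge $e_j=v_iv_{i'}$ with $i<i'$, we take at most $2c+1$ further chains.
\begin{itemize}
\item If $v_i\notin S$, we take $A_{j,t}\cup\{b_{j,t}\}$ for $0\leq t\leq 2c-1$.
\item If $v_{i'}\notin S$, we take $\{b_{j,t}\}\cup C_{j,t+1}$ for $0\leq t\leq 2c-2$, as well as $C_{j,0}$ and $\{b_{j,2c-1}\}$.
\item If $v_i,v_{i'}\in S$, we take $\{b_{j,t}\}$ for $0\leq t\leq 2c-1$.
\end{itemize}
Exactly one of these cases applies, so the chosen chains partition $P$. By Lemma \ref{lem-box}, it remains to check that their boxes are pairwise disjoint.

This is clear for two columns. The chains taken for $e_j$ lie in band $j$, and their ranges of heights are pairwise disjoint. Finally, suppose that the box of a column of $v_l\in S$ meets the box of a chain taken for $e_j=v_iv_{i'}$. The latter box avoids the vertex strips of those ends of $e_j$ that lie in $S$, and it does not extend to the left of the strip of $v_i$ or to the right of the strip of $v_{i'}$. Hence, $i<l<i'$. By (V), the column lies entirely below or entirely above band $j$, which is a contradiction. $\Box$

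\begin{lemma}\label{lem-lowerjump}
$\jump(P)+1\geq c\tau+2cm-4n^2m$.
\end{lemma}
{\it Proof:} Fix a chain sequence of $P$. In this proof, a {\it chain} is always a member of this sequence. A chain is {\it vertical} if it has at least two points and is contained in a column. It is {\it wide} if it meets at least two strips and at least two bands.

\medskip

\noindent {\it Claim 1. There are at most $2nm$ wide chains.}

The maximum of a wide chain lies in a later strip and in a later band than its minimum. By (C2), the minima of two distinct wide chains therefore cannot lie both in the same strip and in the same band. This proves the claim.

\medskip

\noindent {\it Claim 2. A chain that contains two points of the same inner column is vertical.}

Let the chain $T$ contain the points $(x,y)$ and $(x,y')$ of an inner column, where $y<y'$, and let $z\in T$. If $z_1>x$, then $z\geq(x,y')$. In this case, $(x+1,y)$ is a point of $P$ between $(x,y)$ and $z$, so it belongs to $T$ by (C1). But it is incomparable with $(x,y')$. Similarly, if $z_1<x$, then $(x-1,y')$ belongs to $T$ and is incomparable with $(x,y)$. Hence, $z_1=x$, which proves the claim.

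\medskip

Let $S$ be the set of vertices of $F$ for which each of the $c$ inner columns contains a vertical chain. There are at least $c|S|$ vertical chains. For every vertex outside $S$, choose an inner column that contains no vertical chain, and {\it mark} its points. Also mark all points $b_{j,t}$.

No vertical chain contains a marked point. By Claim 2, and since the points in a link strip form an antichain, every chain contains at most one marked point from each strip. Let $\omega_j$ be the number of marked points in band $j$ that belong to wide chains. By Claim 1,
$$\omega_1+\cdots+\omega_m\leq 2nm\cdot 2n=4n^2m.$$
A chain that is not wide lies in one strip or in one band. In either case, all its marked points lie in the same band. Let ${\cal T}_j$ be the set of chains that are not wide and contain a marked point of band $j$. The sets ${\cal T}_1,\ldots,{\cal T}_m$ are thus pairwise disjoint, and they contain no vertical chain.

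\medskip

\noindent {\it Claim 3. We have $|{\cal T}_j|\geq 2c-\omega_j$. If no end of $e_j$ lies in $S$, then $|{\cal T}_j|\geq 3c-\omega_j$.}

The first bound holds because the $2c$ points $b_{j,t}$ lie in distinct chains. Now let $e_j=v_iv_{i'}$ with $i<i'$ and $v_i,v_{i'}\notin S$. Band $j$ contains exactly $6c$ marked points, namely $2c$ in each of three strips. It suffices to show that no chain contains three of them, for then $|{\cal T}_j|\geq(6c-\omega_j)/2$.

Suppose that a chain $T$ contains three of them. These are $p=(x,h_j+3t)\in A_{j,t}$, a point $b_{j,t'}$, and a point $q\in C_{j,t''}$. Their first coordinates show that $p<b_{j,t'}<q$. Comparing heights gives $3t\leq 3t'+2\leq 3t''+1$, and hence $t<t''$. Therefore, $(x,h_j+3t+3)\in A_{j,t+1}$ is a point of $P$ between $p$ and $q$, and it belongs to $T$ by (C1). By Claim 2, $T$ is vertical, which is absurd. This proves the claim.

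\medskip

Let $m_0$ be the number of edges of $F$ with no end in $S$. Adding one end of each of them to $S$ gives a vertex cover, so $|S|+m_0\geq\tau$. By Claim 3, the number of chains is at least
$$c|S|+\sum_{j=1}^m|{\cal T}_j|\ \geq\ c|S|+2cm+cm_0-4n^2m\ \geq\ c\tau+2cm-4n^2m.\qquad\Box$$

\bigskip

\noindent {\it Proof of Theorem \ref{thm-jump}:} A linear extension serves as a certificate, so the problem belongs to NP. For the hardness, let $F$ and $P$ be as above, and let $k$ be an integer. Since $2\tau+m\leq 4n^2m$, Lemmas \ref{lem-upper} and \ref{lem-lowerjump} give
$$\big|\jump(P)+1-c(\tau+2m)\big|\leq 4n^2m.$$
As $c>8n^2m$, it follows that $\tau\leq k$ if and only if $\jump(P)\leq c(k+2m)+4n^2m-1$. $\Box$

\end{document}
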